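# A cubic formula for the Brieskorn sphere in the Gromoll–Meyer sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durán and Püttmann proved that the Gromoll–Meyer sphere is the geodesic join of a closed geodesic and a minimal 5-sphere, and that this 5-sphere is equivariantly diffeomorphic to the Brieskorn sphere $W^5_3$. We give a short, self-contained proof. Up to a standard rescaling, the diffeomorphism is $(U,V)\mapsto(\det V,\ \operatorname{adj}(V)\,UV)$, where $U,V$ are the columns of an element of $\mathrm{Sp}(2)$, read as complex $2\times2$ matrices. The Brieskorn equation then follows from multiplicativity of the determinant.

## 1. The theorem

Write elements of $\mathrm{Sp}(2)$ as pairs $B=(u,v)$ of orthonormal columns in $\mathbb H^2$. For $\mu,\nu>0$, give $\mathrm{Sp}(2)$ the left invariant metric with
$$
\left\|\begin{pmatrix}a&-\bar b\\ b&c\end{pmatrix}\right\|^2=\mu|a|^2+|b|^2+\nu|c|^2
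\qquad(a,c\in\operatorname{Im}\mathbb H,\ b\in\mathbb H).
$$
It is also right invariant under diagonal matrices. The unit quaternions $S^3$ act freely and isometrically by
$$q\star(u,v)=(qu\bar q,\ qv).$$
The quotient is the Gromoll–Meyer sphere $\Sigma^7$ [GM]. It carries the metric $g_{\mu,\nu}$ for which the projection $\pi(u,v)=[u,v]$ is a Riemannian submersion. The group $G=\mathrm O(2)\times\mathrm{SO}(3)$, with $\mathrm{SO}(3)=S^3/\{\pm1\}$, acts isometrically on $\Sigma^7$ by
$$(A,\pm r)[u,v]=[Au,\ Av\bar r].$$
Define the $G$-invariant subsets
$$\Sigma^1=\{[u,v]:u\in\mathbb R^2\},\qquad \Sigma^5=\{[u,v]:u\in(\operatorname{Im}\mathbb H)^2\}.$$

The Brieskorn sphere is
$$W^5_3=\{(z_0,z)\in\mathbb C\times\mathbb C^3:\ z_0^3+z_1^2+z_2^2+z_3^2=0,\ \ |z_0|^2+|z|^2=1\}.$$
The group $G$ acts on it as follows. The factor $\mathrm{SO}(3)$ acts linearly on $z$. The rotation through $\theta$ in $\mathrm O(2)$ sends $(z_0,z)$ to $(e^{2i\theta}z_0,e^{3i\theta}z)$, and $\operatorname{diag}(1,-1)$ conjugates all coordinates.

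**Theorem** (Durán–Püttmann [DP, Theorem 1.1]).

1. $\Sigma^5$ is $G$-equivariantly diffeomorphic to $W^5_3$.
2. For all $\mu,\nu>0$, $\Sigma^1$ is a simple closed geodesic and $\Sigma^5$ is a minimal submanifold.
3. $\Sigma^5$ is diffeomorphic to $S^5$, and there is a $G$-equivariant homeomorphism $\Sigma^1*\Sigma^5\to\Sigma^7$ that is the identity on $\Sigma^1$ and on $\Sigma^5$.
4. For $\mu=1$ and all $\nu>0$, each point of $\Sigma^1$ has distance $\pi/2$ from each point of $\Sigma^5$. The join segment between the two points is the unique minimizing geodesic between them.

### Previous work

The simplest proof I know is the one in [DP]. It obtains the join from Durán's wiedersehen construction [D], as developed in [ADPR]. For part 1, it finds a geodesic normal to the $G$-orbits in $\Sigma^5$ and another in a specially normalized Brieskorn sphere. It computes the principal isotropy group and both singular isotropy groups on each side, and then matches the two cohomogeneity one manifolds. Minimality is deduced from the isotropy computation, the join, and a theorem of Hsiang and Lawson [HL].

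### What is new

The main new ingredient is the polynomial map (2) below. Two matrix identities, (5) and (6), show that it is a diffeomorphism, with no distinction between principal and singular orbits. This replaces both normal geodesics, all six isotropy groups, and the cohomogeneity one matching argument.

Minimality follows from one symmetry at each point. This is the principle behind [HL], but here it needs neither orbit types nor the join. For parts 3 and 4, I use Durán's idea of lifting great circles from $S^7$ to $\mathrm{Sp}(2)$. Only equivariance and a length comparison are needed, so the wiedersehen theorem and the formulas for the lifts are not used.

No result of the cited papers enters the proof. I do not recall formula (2) from the literature, but I have not been able to run a search.

### The first-column map

Let $p:\mathrm{Sp}(2)\to S^7$ be the bundle $p(u,v)=u$. Its fibre through $(u,v)$ is $\{(u,v\bar r):r\in S^3\}$. Let $S^1,S^5\subset S^7$ be the unit spheres of the orthogonal subspaces $\mathbb R^2$ and $(\operatorname{Im}\mathbb H)^2$, and put $M=p^{-1}(S^5)$.

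The smooth map
$$f:\Sigma^7\to\mathbb R^2,\qquad f[u,v]=\operatorname{Re}u,$$
has $0$ as a regular value, because $\operatorname{Re}:S^7\to\mathbb R^2$ does. Thus $\Sigma^5=f^{-1}(0)=M/S^3$ is a closed 5-dimensional submanifold.

For $x\in S^1$, let $x^\perp$ be its rotation through a right angle. Then
$$p^{-1}(x)=\{(x,qx^\perp):q\in S^3\}\quad\text{is a single $\star$-orbit.}\tag{1}$$
Denote this point of $\Sigma^7$ by $\sigma(x)$. Since $f(\sigma(x))=x$, the map $\sigma$ embeds $S^1$ onto $\Sigma^1$.

## 2. The Brieskorn sphere: proof of part 1

### Notation

Identify $\mathbb H$ with the real algebra of complex matrices $\left(\begin{smallmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{smallmatrix}\right)$, so that $M_2(\mathbb C)=\mathbb H\oplus i\mathbb H$. Here $i$ is the central complex scalar. The quaternion units are written $\mathbf i,\mathbf j,\mathbf k$, and scalars are identified with scalar matrices.

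Let $X^*$ be the conjugate transpose of $X$, and let $X^\#=\operatorname{tr}X-X$ be its adjugate. These two involutions commute, reverse products, and restrict to quaternion conjugation on $\mathbb H$. The first is conjugate linear and the second is complex linear. We have $XX^\#=X^\#X=\det X$, and we put $|X|^2=\frac12\operatorname{tr}X^*X$.

Identify $z\in\mathbb C^3$ with the traceless matrix $Z=z_1\mathbf i+z_2\mathbf j+z_3\mathbf k$. Then $\det Z=z_1^2+z_2^2+z_3^2$ and $|Z|=|z|$, and $\mathrm{SO}(3)$ acts by $Z\mapsto rZ\bar r$.

### The target

The set
$$C=\{(z_0,Z)\ne(0,0):\ \operatorname{tr}Z=0,\ z_0^3+\det Z=0\}$$
is a smooth real 6-manifold. The scaling $(z_0,Z)\mapsto(t^2z_0,t^3Z)$, $t>0$, commutes with $G$. Each scaling orbit crosses each of
$$W^5_3\qquad\text{and}\qquad W=\{(z_0,Z)\in C:\ 3|z_0|^2+|Z|^2=4\}$$
exactly once, transversally. So $W$ is a 5-manifold equivariantly diffeomorphic to $W^5_3$, and $C\cong W\times\mathbb R$.

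Moreover, $C$ is connected, and hence so is $W$. Indeed, the subset $z_0\neq0$ is dense in $C$, and it is the image of the connected space $\mathbb C^\times\times\mathrm{GL}_2(\mathbb C)$ under
$$(\lambda,g)\mapsto\big(\lambda^2,\ g\operatorname{diag}(\lambda^3,-\lambda^3)g^{-1}\big).$$

Part 1 therefore follows from the next statement.

**Proposition.** For $(u,v)\in M$, put $U=u_1+iu_2$ and $V=v_1+iv_2$. Then
$$\boxed{\ \Phi[u,v]=(z_0,Z)=(V^\#V,\ V^\#UV)\ }\tag{2}$$
defines a $G$-equivariant diffeomorphism $\Sigma^5\to W$.

**Proof.**

*Step 1: equivariance.* The $\star$-action replaces $(U,V)$ by $(qU\bar q,qV)$. This leaves (2) unchanged, so $\Phi$ is well defined and smooth. The generators of $G$ act as required:

- The element $\pm r$ replaces $V$ by $V\bar r$, giving $(z_0,rZ\bar r)$.
- Rotation through $\theta$ multiplies $U$ and $V$ by $e^{i\theta}$, giving $(e^{2i\theta}z_0,e^{3i\theta}Z)$.
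- The reflection $\operatorname{diag}(1,-1)$ applies the automorphism $a+ib\mapsto a-ib$ $(a,b\in\mathbb H)$ to $U$ and $V$. This automorphism commutes with $\#$, so $z_0,\dots,z_3$ are conjugated.

*Step 2: the image lies in $W$.* The columns of $B=(u,v)$ are unit vectors, so $|U|=|V|=1$. Multiply $B\bar B^t=1$ on the left by $(1,i)$ and on the right by $(1,\pm i)^t$. This gives
$$\det U+\det V=0,\qquad UU^*+VV^*=2.\tag{3}$$
Since $u$ is imaginary, $U^\#=-U$. Hence $Z^\#=-Z$, so $Z$ is traceless. As $z_0=\det V$, we obtain the Brieskorn equation:
$$\det Z=(\det V)^2\det U=-z_0^3.$$

Next, $U^2=-\det U=z_0$ and $U^*U=(UU^*)^\#=2-UU^*$. Comparing with (3), and then applying $\#$, gives
$$VV^*=U^*U,\qquad V^{\#*}V^\#=UU^*.\tag{4}$$

Put $\delta=|z_0|^2$. The positive semidefinite matrices $V^*V$ and $U^*U$ have trace $2$ and determinant $\delta$. Thus $\delta\le1$, and by Cayley–Hamilton both satisfy $P^2=2P-\delta$. By (4),
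$$Z^*Z=V^*U^*(UU^*)UV=V^*(VV^*)^2V=(V^*V)^3.$$
Reducing the cube yields
$$Z^*Z=(4-\delta)\,V^*V-2\delta.\tag{5}$$
Half the trace of (5) is $|Z|^2=4-3\delta$. So $\Phi$ takes values in $W$.

*Step 3: recovering $v$ up to $S^3$.* By (5), both $\det V$ and $V^*V$ are smooth functions of $(z_0,Z)$. Written out, they are
$$\det V=|v_1|^2-|v_2|^2+2i\operatorname{Re}(\bar v_1v_2),\qquad V^*V=1+2i\operatorname{Im}(\bar v_1v_2),$$
where $\operatorname{Re}$ and $\operatorname{Im}$ denote quaternionic real and imaginary parts. Hence
$$h(v)=(|v_1|^2-|v_2|^2,\ 2\bar v_1v_2)$$
is a smooth function of $(z_0,Z)$. The map $h:S^7\to S^4$ is the Hopf fibration, a submersion whose fibres are the orbits $\{qv:q\in S^3\}$.

*Step 4: recovering $u$.* By (4),
$$V^{\#*}ZV^*=U(U^*U)^2=2UU^*U-\delta U.$$
Since $UU^*U=U(2-UU^*)=2U-z_0U^*$, this says
$$V^{\#*}ZV^*=L_{z_0}(U),\qquad\text{where }L_{z_0}(X)=(4-\delta)X-2z_0X^*.\tag{6}$$
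The real linear map $L_{z_0}$ is injective, because $|L_{z_0}(X)|\ge3|X|-2|X|=|X|$.

*Step 5: conclusion.* Suppose two points of $\Sigma^5$ have the same image. By Step 3 they have representatives with the same $v$. By Step 4 these have the same $u$. Thus $\Phi$ is injective.

Similarly, suppose a tangent vector $(\dot u,\dot v)$ to $M$ has $\dot z_0=0$ and $\dot Z=0$. By Step 3, $dh(\dot v)=0$. After subtracting a vector tangent to the $\star$-orbit, we may assume $\dot v=0$. Differentiating (6) then gives $L_{z_0}(\dot U)=0$, so $\dot u=0$. Thus $\Phi$ is an immersion.

An injective immersion from a closed 5-manifold to a connected 5-manifold has open and closed image, and so is a diffeomorphism. ∎

## 3. Two symmetry arguments: proof of part 2

**$\Sigma^1$ is a geodesic.** By (1), $\mathrm{SO}(3)$ fixes $\Sigma^1$ pointwise. Conversely, suppose it fixes $[u,v]$. Then for each $r\in S^3$ there is $q\in S^3$ with $qu\bar q=u$ and $qv=v\bar r$. Choose $k$ with $v_k\ne0$. As $r$ varies, $q=v_k\bar rv_k^{-1}$ runs through all of $S^3$, so $u$ is real.

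The embedded circle $\Sigma^1$ is therefore the fixed point set of a group of isometries. Hence it is a simple closed geodesic.

**$\Sigma^5$ is minimal.** Let $y=[u,v]\in\Sigma^5$. Choose a unit imaginary quaternion $q$ orthogonal to $u_1$ and $u_2$. Then $q\star(u,v)=(-u,qv)$. This matrix has the same first column as $(-u,-v)$, so it equals $(-u,-v\bar r)$ for some $r\in S^3$. In other words, $g=(-1,\pm r)\in G$ fixes $y$.

The isometry $g$ preserves $\Sigma^5$, so it fixes the mean curvature vector $H$ at $y$. Since $f\circ g=-f$,
$$df(H)=df(dg\,H)=-df(H).$$
Thus $H\in\ker df=T_y\Sigma^5$. As $H$ is also normal to $\Sigma^5$, it vanishes. ∎

## 4. Lifting the round join: proof of parts 3 and 4

Part 3 does not involve the metric, so we take $\mu=1$ throughout. Then $p$ is a Riemannian submersion onto the unit sphere $S^7$. At the identity this follows from the definition of the metric, and elsewhere from left invariance. The $p$-horizontal spaces do not depend on $\nu$.

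For $x\in S^1$ and $B=(u,v)\in M$, let $\gamma_{x,B}$ be the $p$-horizontal lift, starting at $B$, of the quarter great circle
$$t\mapsto u\cos t+x\sin t,\qquad 0\le t\le\pi/2.\tag{7}$$
It depends smoothly on $(x,B,t)$. The $\star$-action is isometric and covers the linear action $u\mapsto qu\bar q$, which fixes $x$. Uniqueness of horizontal lifts gives
$$\gamma_{x,\,q\star B}=q\star\gamma_{x,B}.\tag{8}$$
We therefore have a smooth map
$$J:S^1\times\Sigma^5\times[0,\pi/2]\to\Sigma^7,\qquad J(x,[B],t)=[\gamma_{x,B}(t)].$$
It is $G$-equivariant for the same reason: the isometry $(u,v)\mapsto(Au,Av\bar r)$ covers $u\mapsto Au$.

**The join.** We have $J(x,y,0)=y$ and, by (1), $J(x,y,\pi/2)=\sigma(x)$.

Every point of $S^7\setminus(S^1\cup S^5)$ has the form (7) for a unique triple $(x,u,t)$ with $0<t<\pi/2$. Horizontal transport is a bijection between fibres. Hence $(x,B,t)\mapsto\gamma_{x,B}(t)$ is a bijection
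$$S^1\times M\times(0,\pi/2)\longrightarrow \mathrm{Sp}(2)\setminus p^{-1}(S^1\cup S^5).$$
By (8), it descends to a bijection
$$S^1\times\Sigma^5\times(0,\pi/2)\longrightarrow\Sigma^7\setminus(\Sigma^1\cup\Sigma^5).$$
So $J$ induces a continuous bijection $\Sigma^1*\Sigma^5\to\Sigma^7$. By compactness it is a homeomorphism.

**$\Sigma^5$ is a sphere.** Fix $x\in S^1$. The map
$$M\to S^5\times p^{-1}(x),\qquad B\mapsto\big(p(B),\ \gamma_{x,B}(\pi/2)\big)$$
is a diffeomorphism, whose inverse is horizontal transport backwards along (7). By (8) it is $S^3$-equivariant, and by (1) the action on the second factor is simply transitive. Taking quotients gives $\Sigma^5\cong S^5$. This proves part 3.

**The segments minimize.** Let $y=[B]\in\Sigma^5$ with $B=(u,v)$, and let $c:[0,\ell]\to\Sigma^7$ be any unit speed minimizing geodesic from $y$ to $\sigma(x)$. The curve $J(x,y,\cdot)$ has the same endpoints and speed at most $1$, so $\ell\le\pi/2$.

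Lift $c$ horizontally for the submersion $\mathrm{Sp}(2)\to\Sigma^7$, obtaining a unit speed curve $\tilde c$ starting at $B$. By (1), $p\circ\tilde c$ runs from $u$ to $x$, and its speed is at most $1$. Since $u\perp x$, we get $\ell\ge\pi/2$.

Thus $\ell=\pi/2$. Equality forces $p\circ\tilde c$ to be the unit speed quarter circle (7), and hence forces $\tilde c$ to be $p$-horizontal. Therefore $\tilde c=\gamma_{x,B}$ and $c=J(x,y,\cdot)$. This proves part 4 and completes the proof of the theorem. ∎

## References

These are cited for credit only.

- **[ADPR]** U. Abresch, C. Durán, T. Püttmann, A. Rigas, *Wiedersehen metrics and exotic involutions of Euclidean spheres*, J. Reine Angew. Math. 605 (2007).
- **[D]** C. Durán, *Pointed Wiedersehen metrics on exotic spheres and diffeomorphisms of $S^6$*, Geom. Dedicata 88 (2001).
- **[DP]** C. Durán, T. Püttmann, *A minimal Brieskorn 5-sphere in the Gromoll–Meyer sphere and its applications*, arXiv, June 2006.
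- **[GM]** D. Gromoll, W. Meyer, *An exotic sphere with nonnegative sectional curvature*, Ann. of Math. 100 (1974).
- **[HL]** W.-Y. Hsiang, H. B. Lawson, *Minimal submanifolds of low cohomogeneity*, J. Differential Geom. 5 (1971).
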